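\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\G{\Gamma}
\def\g{\mathfrak g}
\def\Frob{\mathrm{Frob}}
\def\Ind{\mathrm{Ind}}
\def\Ad{\mathrm{Ad}^0}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[ASD congruences and modularity]
{On Atkin--Swinnerton-Dyer congruences and the modularity of Scholl's representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G\subset\SL_2(\Z)$ be any subgroup of finite index defined over $\Q$, let $d=\dim S_k(\G)$, and let $\rho_\ell$ be the associated $2d$-dimensional Galois representation. We prove:
\begin{itemize}
\item[1.] Three-term Atkin--Swinnerton-Dyer (ASD) congruences force modularity, for all $k\ge2$ and all $d$. If at a set of primes of density one $S_k(\G)$ has bases satisfying such congruences, with constants in one number field, then over a finite extension of $\Q$ the semisimplification of $\rho_\ell^\vee$ is the sum of the representations of $d$ newforms of weight $k$. The converse holds when the $\rho_\ell$ are semisimple.
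\item[2.] If $k$ is odd and $d=2$, the cusp widths decide the matter. When an explicit product of them is a square, $\rho_\ell^\vee$ is the tensor product of the representations of eigenforms of weights $k$ and $1$, it is automorphic, and the congruences hold at all but finitely many primes. No symmetry of $\G$ is assumed. Outside the case of complex multiplication, the condition is also necessary.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The coefficients of a newform $f$ of weight $k$ and character $\chi_f$ obey a three-term recursion at each good prime $p$. Its characteristic polynomial is the Hecke polynomial $X^2-c_p(f)X+\chi_f(p)p^{k-1}$, which is also that of the arithmetic Frobenius in Deligne's representation $\rho_f$ of $G_\Q=\mathrm{Gal}(\Qb/\Q)$. For noncongruence subgroups, Atkin and Swinnerton-Dyer \cite{ASD} found a $p$-adic substitute. A cuspform $h=\sum a(n)q^n$ with integral coefficients in $\Qb_p$ satisfies the \emph{ASD congruences relative to} $X^2-AX+B$, where $B/p^{k-1}$ is a root of unity, if
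\begin{equation}\label{eq:asd}
a(np)-A\,a(n)+B\,a(n/p)\equiv0 \bmod (np)^{k-1}\qquad(n\ge1).
\end{equation}

\subsection{}
Scholl \cite{Sch85} attached to a $d$-dimensional space $S_k(\G)$ a compatible family $\rho_\ell$ of dimension $2d$. He proved congruences with $2d+1$ terms, and reduced them to \eqref{eq:asd} when Frobenius has $d$ distinct unit eigenvalues. In general a basis satisfying \eqref{eq:asd} need not exist \cite{Kib}.

In the examples of \cite{LLY,ALL,Long,HLV} such bases exist for almost all $p$, and the constants $A$ are, up to roots of unity, coefficients of congruence newforms. The explanation has each time been a symmetry of the modular curve. Thus Hoffman, Long and Verrill \cite{HLV} treat a group with $k=3$, $d=2$ by constructing quaternion multiplications. The general theorems of \cite{ALLL,LLL} assume extra endomorphisms or a decomposition into pieces of rank two, and \cite{LY} studies four-dimensional orthogonal representations. See \cite{LL} for a survey.

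\subsection{}
Here we determine when this phenomenon occurs, with no restriction on the weight or the dimension. Suppose that bases satisfying \eqref{eq:asd} exist at a set of primes of density one, and that all the constants $A,B$ lie in one number field. We show that there are newforms $f_1,\dots,f_d$ of weight $k$ and a number field $L$ with
\begin{equation}\label{eq:mod}
(\rho_\ell^\vee)^{ss}|_{G_L}\cong(\rho_{f_1}\oplus\dots\oplus\rho_{f_d})|_{G_L}\qquad\text{for all }\ell.
\end{equation}
So the newforms met in the examples could not have failed to appear. Conversely \eqref{eq:mod} gives back the congruences if the $\rho_\ell$ are semisimple. See Theorem \ref{T:main} and Corollary \ref{C:two}.

\subsection{}
In odd weight we compute $\det\rho_\ell$ from an integer $D(\G)$, essentially the product of the cusp widths. This gives an obstruction to the congruences in every dimension (Corollary \ref{C:odd}). For $d=2$ it is the only obstruction: if $D(\G)$ is a square, then $\rho_\ell^\vee$ is automorphic and the congruences hold (Theorem \ref{T:four}). For the group of \cite{HLV} this amounts to the identity $8^3\cdot6\cdot3=96^2$. Another cubic cover of the same modular curve fails the test, and admits no such system of congruences.

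\subsection{}
Three things are not proved here: semisimplicity of $\rho_\ell$ in general, automorphy over $\Q$ of the Artin twists implicit in \eqref{eq:mod} beyond Theorem \ref{T:four}, and automorphy when $d=2$ and $D(\G)$ is not a square.

Several ideas are borrowed. We use Serre's method of Frobenius tori, Calegari's way of proving oddness \cite{Cal}, and tensor decompositions in the manner of Patrikis \cite{Pat}. The splitting of a representation into $\mathrm{GSO}_4$ as a route to automorphy of Scholl representations is due to Liu and Yu \cite{LY}. Lemma \ref{L:kernel} adapts arguments of Katz \cite{Katz} and Coleman \cite{Col}, and the cycles of length four in \S\ref{SS:cm} are the obstruction found by Kibelbek. For $k=3$, Proposition \ref{P:disc} is Shioda's discriminant formula \cite{Shi} modulo squares; for the passage from discriminants to determinants compare \cite{Sai}.

\subsection{}
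Notation and precise statements are in \S\ref{S:group}. In \S\ref{S:cup} we compute the determinant. The shape of the $\ell$-adic representations is found in \S\ref{S:ladic}, and their pieces are identified in \S\ref{S:mod}. The link with the congruences, in both directions, is made in \S\ref{S:asd}. The example is in \S\ref{S:tab}.

\section{The group and the space of cuspforms}\label{S:group}

\subsection{}
Let $\G\subset\SL_2(\Z)$ have finite index. Let $m>0$ be minimal with $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)\in\G$, and put $q=e^{2\pi iz/m}$. We assume that $\G$ is \emph{defined over $\Q$}: the cover $Y(\G)$ of the moduli stack of elliptic curves is given a model over $\Q$, in which the Tate curve at the cusp $\infty$ is a $\Q((q))$-point. Let $j:Y(\G)\to X(\G)$ be the compactification and $\pi$ the universal elliptic curve. If these are not schemes, one adds an auxiliary level structure and takes invariants, as in \cite{Sch85}.

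Fix $k\ge2$ with $d=\dim S_k(\G)>0$, and put $w=k-1$. We fix embeddings of $\Qb$ in $\C$ and in each $\Qb_p$, and compare representations over $\Qb_\ell$. We write $\Frob_p$ for the geometric Frobenius and $\epsilon$ for the cyclotomic character, which has Hodge--Tate weight $-1$.

\subsection{}
The representation $\rho_\ell$ acts on
\[
W_\ell=H^1(X(\G)\otimes\Qb,\ j_*\mathrm{Sym}^{k-2}R^1\pi_*\Q_\ell).
\]
The facts in this subsection and the next are in \cite{Sch85,Sch90,KS}, together with the $p$-adic comparison theorems for the Kuga--Sato variety.

There is an integer $M$ such that $\rho_\ell$ is unramified outside $M\ell$. The characteristic polynomial $H_p\in\Z[X]$ of $\Frob_p$ is independent of $\ell$, and its roots have absolute value $p^{w/2}$. The cup product is a perfect $(-1)^w$-symmetric pairing with multiplier $\nu=\epsilon^{-w}$. Complex conjugation has trace $0$. Finally $W_\ell$ is de Rham, with Hodge--Tate weights $0$ and $w$, each $d$ times.

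\subsection{}\label{SS:crys}
Let $p>k$ be prime to $M$. Then $W_p$ is crystalline. Put $V_p=D_{cris}(W_p)\otimes\Qb_p$, with Frobenius $F$, and put $U=p^wF^{-1}$. Both operators have characteristic polynomial $H_p$. The one proper step of the Hodge filtration is $S_p=S_k(\G,\Q)\otimes\Qb_p$. By weak admissibility, every $F$-stable subspace $V'$ satisfies
\begin{equation}\label{eq:wa}
\mathrm{ord}_p\det(F|V')\ge w\dim(V'\cap S_p),
\end{equation}
with equality for $V'=V_p$. The \emph{slope} of an eigenvalue is its valuation; slopes lie in $[0,w]$.

Scholl's argument \cite[\S5]{Sch85} gives the following. Let $h\in S_p$ have integral coefficients, let $A$ be integral and $B/p^w$ a root of unity. If $(U^2-AU+B)h=0$ in $V_p$, then $h$ satisfies \eqref{eq:asd}.

\subsection{}
Let $E$ be a number field. An \emph{ASD basis at $p$ with constants in $E$} is a basis $h_1,\dots,h_d$ of $S_p$ such that each $h_i$ satisfies the ASD congruences relative to some $P_i\in E[X]$. The basis may vary arbitrarily with $p$.

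\begin{theorem}\label{T:main}
1. Suppose that, for some number field $E$, there is an ASD basis with constants in $E$ at each prime in a set of density one. Then \eqref{eq:mod} holds for some newforms $f_1,\dots,f_d$ of weight $k$ and some number field $L$. For all but finitely many of these primes, the roots of each $P_i$ are, up to roots of unity, those of the Hecke polynomial of one of the $f_j$.

2. Suppose that \eqref{eq:mod} holds and that the $\rho_\ell$ are semisimple. Then, for some number field $E$, there is an ASD basis with constants in $E$ at all but finitely many primes.
\end{theorem}

If $k$ is odd then $-1\notin\G$, so all elliptic points have order $3$. Let $e_3$ be their number, and put
\[
D(\G)=3^{e_3\lfloor k/3\rfloor}\prod_{c\ \mathrm{regular\ cusp}}\mathrm{width}(c).
\]

\begin{theorem}\label{T:four}
Let $k$ be odd and $d=2$.

1. If $D(\G)$ is a square, there are a newform $f$ of weight $k$ and an eigenform $g$ of weight $1$, cuspidal or Eisenstein, with $\rho_\ell^\vee\cong\rho_f\otimes\rho_g$ for all $\ell$. In particular $\rho_\ell^\vee$ is automorphic for $\GL_4(\mathbb A_\Q)$.

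2. In that case, for all but finitely many $p$ there is a basis $h_p^\pm$ of $S_p$ satisfying the ASD congruences relative to
\[
X^2-\zeta_\pm c_p(f)X+\zeta_\pm^2\chi_f(p)p^{k-1},
\]
where the roots of unity $\zeta_\pm$ are the roots of the Hecke polynomial of $g$ at $p$.

3. If $D(\G)$ is not a square and the hypothesis of Theorem \ref{T:main}.1 holds, then $f_1$ and $f_2$ both have complex multiplication.
\end{theorem}

The proofs are completed in \S\ref{S:mod} and \S\ref{S:asd}.

\section{The cup product}\label{S:cup}

In this section $k$ is odd. Put $n=k-2$. The module $\mathcal L=\mathrm{Sym}^n\Q^2$ has an invariant symplectic form $\omega$, so the cup product on $H=H^1(X(\G)(\C),j_*\mathcal L)$ is symmetric.

\begin{prop}\label{P:disc}
The determinant of this form is $D(\G)$ modulo $\Q^{\times2}$.
\end{prop}

\begin{proof}
The form is definite by the Hodge--Riemann relations, and its rank is even. Its determinant is therefore positive, and we may ignore signs.

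Remove open discs around the cusps and elliptic points, obtaining a compact surface $Y$ with boundary $\partial$. With coefficients in $\mathcal L$ we have an exact sequence
\[
0\to H^0(\partial)\to H^1(Y,\partial)\to H^1(Y)\to H^1(\partial)\to0,
\]
in which the middle map has image $H$. All other cohomology groups vanish. Choose a basis of $H^0(\partial)$, one circle at a time, and extend it to a basis of $H^1(Y,\partial)$. Give $H^1(Y)$ and $H^1(\partial)$ the dual bases. The torsion of the exact sequence is then $\delta^{\pm1}$, where $\delta$ is a Gram determinant of $H$.

The monodromy has determinant one, so Reidemeister torsions $\mathrm t\in\Q^\times/\pm1$ are defined for these bases. Multiplicativity \cite[Theorem 3.2]{Mil66} and duality \cite{Mil62} give
\[
\mathrm t(Y)=\mathrm t(Y,\partial)\,\mathrm t(\partial)\,\delta^{\pm1},\qquad \mathrm t(Y,\partial)=\mathrm t(Y)^{-1}.
\]
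Hence $\delta\equiv\mathrm t(\partial)$ modulo squares.

Take a boundary circle with monodromy $\gamma$. Let $e$ be a basis of $\mathcal L^\gamma$, completed by $b$ to a basis of $\mathcal L$, and let $e^*$ lift the dual basis of the coinvariants. Up to inversion the circle contributes $\det((\gamma-1)b,e^*)/\det(e,b)$. There are three cases.

At an irregular cusp $-\gamma$ is unipotent. The contribution is $2^{n+1}$, a square.

At an elliptic point each primitive cube root of unity is an eigenvalue of multiplicity $\lfloor k/3\rfloor$. The contribution is $3^{\lfloor k/3\rfloor}$ divided by the determinant of $\omega$ on $\mathcal L^\gamma$, and the latter is a square.

At a regular cusp of width $a$, conjugation in $\SL_2(\Z)$ gives $\gamma=\exp(aN)$ with a fixed regular nilpotent $N$. Fix $v$ with $c=\omega(v,N^nv)\ne0$. Taking $b=(v,\dots,N^{n-1}v)$, $e=N^nv$ and $e^*=\pm v/c$, we get $a^n/c\equiv ac$.

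Finally, the number of regular cusps is even. Indeed it has the parity of $\dim H^1(\partial)=-(n+1)\chi(Y)-2d$. So $c$ drops out.
\end{proof}

\begin{prop}\label{P:det}
$\det\rho_\ell=\eta\,\nu^d$, where $\eta$ is the character of $\Q\big(\sqrt{(-1)^dD(\G)}\big)$.
\end{prop}

\begin{proof}
The representation $R_\ell=W_\ell(w/2)$ is orthogonal. Its determinant $\eta$ has order at most two and is independent of $\ell$; say it cuts out $\Q(\sqrt a)$. By Proposition \ref{P:disc}, the quadratic line $\det R_\ell$ has a generator $e$ of square $D(\G)$. So $D_{dR}(\det R_\ell)$ has the generator $\sqrt a\otimes e$, of square $aD(\G)$. But $D_{dR}(R_\ell)$ is hyperbolic, because its Hodge filtration gives an isotropic subspace of dimension $d$. Its determinant is thus $(-1)^d$. Hence $(-1)^daD(\G)$ is a square in every $\Q_\ell$, and so in $\Q$.
\end{proof}

\section{$\ell$-adic representations}\label{S:ladic}

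\subsection{}\label{SS:tate}
By a theorem of Tate \cite[\S6]{SerW}, a projective Galois representation of a number field with finite image lifts to an Artin representation. Suppose then that the Galois group acts on a space $Z_1\otimes Z_2$ by operators $x\otimes z$, and that the projective action on $Z_2$ has finite image. Lift the latter to $\tau$. Each $\gamma$ then acts as $\sigma(\gamma)\otimes\tau(\gamma)$ for a unique $\sigma(\gamma)$, and $\sigma$ is a continuous representation. On an open subgroup $\sigma$ is a summand of $Z_1\otimes Z_2$. So it is de Rham, pure, or finitely ramified whenever $Z_1\otimes Z_2$ is.

\subsection{}
We shall see in \S\ref{S:asd} that the hypothesis of Theorem \ref{T:main}.1 implies the following condition.
\begin{itemize}
\item[(Q)] There is a finite Galois extension $E/\Q$ such that, for $p$ in a set of density one, every root $\alpha$ of $H_p$ satisfies $\alpha+\mu p^w/\alpha\in E$ for some root of unity $\mu\in E$.
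\end{itemize}

\begin{prop}\label{P:shape}
Assume {\rm(Q)}. There are arbitrarily large primes $\ell$ for which
\[
W_\ell^{ss}\otimes\Qb_\ell=W_0\oplus\bigoplus_{i=1}^r\sigma_i\otimes\tau_i ,
\]
where $W_0$ is abelian on an open subgroup, $\tau_i$ is an Artin representation, and $\sigma_i$ has dimension $2$ and Hodge--Tate weights $0,w$. The image of $G_\Q$ contains $\SL_2(\Z_\ell)^r$, acting in the standard way on the spaces of the $\sigma_i$ and trivially on $W_0$ and the $\tau_i$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the image of $G_\Q$ on $W_\ell^{ss}$ and $\g$ its Lie algebra. Let $G$ be the identity component of its Zariski closure. Then $G$ is reductive and $[\g,\g]=\mathrm{Lie}\,G^{der}$.

\emph{Step 1: the choice of $\ell$.} Let $n(\gamma)$ be the number of eigenvalues of $\gamma\in\mathcal G$ modulo roots of unity. It is at most the number $n_\ell$ of distinct weights of $G$. Only finitely many roots of unity have bounded degree over $\Q_\ell$, so equality holds on a nonempty open subset of $\mathcal G$. By Chebotarev's theorem $n_\ell=\limsup_p n(\Frob_p)$, which is independent of $\ell$. Fix a prime $p_0$ attaining this value.

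Let $\ell\ne p_0$ split completely in the splitting field of $H_{p_0}$. The semisimple part of a power of $\Frob_{p_0}$ lies in a maximal $\Q_\ell$-torus of $G$. The distinct weights take distinct values on it, all in $\Q_\ell$. So the weights are rational, and $G$ is split. We require also that $\ell$ split completely in $E(\zeta_{12})$. These conditions hold for a set of $\ell$ of positive density.

By Larsen's theorem \cite[Theorem 3.17]{Lar}, for $\ell$ in a set of density one, the image of $\mathcal G\cap G$ in the adjoint group pulls back to a hyperspecial maximal compact subgroup of $G^{sc}(\Q_\ell)$. Take $\ell$ in this set too.

By (Q), Chebotarev's theorem and continuity, every eigenvalue $\alpha$ of every $\gamma\in G_\Q$ satisfies
\begin{equation}\label{eq:local}
\alpha+\mu\,\nu(\gamma)/\alpha\in\Q_\ell\quad\text{for some root of unity }\mu\in E.
\end{equation}
Note that $\nu^{2d}=(\det\rho_\ell)^2$. Taking logarithms near the identity and rescaling, we obtain for each eigenvalue $y$ of each $Y\in\g$:
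\begin{equation}\label{eq:lie}
\text{every conjugate of $y$ over $\Q_\ell$ is $y$ or $\tr(Y)/d-y$.}
\end{equation}

\emph{Step 2: the Lie algebra.} A split simple Lie algebra of rank at least two contains $\mathfrak{sl}_3$ or $\mathfrak{sp}_4$. These contain matrices with characteristic polynomials $X^3-\ell$ and $X^4-\ell$ respectively. In a faithful representation such a matrix has a nonzero eigenvalue in $\Z_\ell\,\ell^{1/3}$ or $\Z_\ell\,\ell^{1/4}$, since $\ell\equiv1\bmod12$. This contradicts \eqref{eq:lie}. Hence $[\g,\g]=\mathfrak{sl}_2(\Q_\ell)^r$ for some $r\ge0$.

At most one factor acts nontrivially on a given irreducible $\g$-submodule. Otherwise some $Y$ would have an eigenvalue $a\sqrt\ell+b\sqrt u$ of degree four, with $a,b$ positive integers and $u$ a nonsquare unit.

Suppose that one factor acts, through $\mathrm{Sym}^n$ with $n\ge1$. The centre of $\g$ acts by a $\Q_\ell$-valued character $\theta$, because $G$ is split. For central $T$, the number $\theta(T)+n\sqrt\ell$ is an eigenvalue of an element of $T+[\g,\g]$. So \eqref{eq:lie} gives $\theta(T)=\tr(T)/2d$. The Hodge--Tate operator lies in $\g\otimes\C_\ell$ \cite{Sen} and has trace $wd$. Its eigenvalues on our submodule therefore form an arithmetic progression of length $n+1$ and mean $w/2$. They lie in $\{0,w\}$. Thus $n=1$, and both weights occur.

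We have obtained $W_\ell^{ss}=W_0\oplus W_1\oplus\dots\oplus W_r$. Here $[\g,\g]$ kills $W_0$, and $W_i=\Q_\ell^2\otimes Z_i$, where $\g$ acts only on $\Q_\ell^2$, through the $i$th factor and scalars. Since $\SL_2(\Z_\ell)$ is topologically perfect, taking commutators in Larsen's theorem shows that $\mathcal G\supset\SL_2(\Z_\ell)^r$ in suitable bases. By maximality this subgroup is $\mathcal G\cap\SL_2(\Q_\ell)^r$, so it is normal in $\mathcal G$.

\emph{Step 3: each $W_i$ is stable.} The group $\mathcal G$ preserves $W_0$ and permutes the other $W_i$. Suppose that $\gamma$ moves $W_1$ in a cycle of length $s$. On $W_1$ we have $\gamma^s=x\otimes z$. By normality we may take $x\in\GL_2(\Z_\ell)$. For $y$ in the first factor $\SL_2(\Z_\ell)$, the element $(\gamma y)^s$ acts on $W_1$ as $xy\otimes z$. Given any $a\in\Z_\ell^\times$, we can choose $y$ with $xy=\mathrm{diag}(a,\det x/a)$. Fix an eigenvalue $\xi$ of $z$. Then every $s$th root $\alpha$ of $a\xi$ is an eigenvalue of $\gamma y$.

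Replacing $a$ by $ab^s$, with $b\in\Z_\ell^\times$, replaces $\alpha$ by $b\alpha$. As $\det(\gamma y)=\det\gamma$, the constant $c=\mu\nu$ in \eqref{eq:local} takes only finitely many values. So for one $c$ and infinitely many $b$ we have $b\alpha+b^{-1}c/\alpha\in\Q_\ell$. Two of these linear equations give $\alpha\in\Q_\ell$. Thus $\Q_\ell$ contains all $s$th roots of $a\xi$ for all units $a$, and hence all $s$th roots of all units. This forces $s=1$.

The projective action on $Z_i$ has trivial Lie algebra, so it has finite image. Now apply \S\ref{SS:tate}.
\end{proof}

\subsection{}
In dimension four, a square discriminant can take the place of (Q).

\begin{prop}\label{P:four}
Let $k$ be odd, $d=2$, and $D(\G)$ a square. For every $\ell$ we have $W_\ell\otimes\Qb_\ell=\sigma\otimes\tau$, where $\tau$ is an odd two-dimensional Artin representation, $\sigma$ is odd and irreducible with Hodge--Tate weights $0,w$, and $\det\sigma\det\tau=\nu$.
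\end{prop}

\begin{proof}
By Proposition \ref{P:det}, $R_\ell=W_\ell(w/2)$ takes values in $\mathrm{SO}_4$. Over $\Qb_\ell$ this group is $(\SL_2\times\SL_2)/\pm1$, and $\Lambda^2R_\ell$ is the sum of the two adjoint representations. By Proposition \ref{P:disc} the star operator is rational, so the summands are defined over $\Q_\ell$. They are self-dual, and the weights of $\Lambda^2R_\ell$ are $-w,0,0,0,0,w$. Hence one summand $A_\ell$ has weights $-w,0,w$, and the other, $B_\ell$, has weights $0,0,0$.

Let $p>k$ be prime to $M$, and let $\alpha^{\pm1},\beta^{\pm1}$ be the roots of $H_p$ divided by $p^{w/2}$. The traces of $\Frob_p$ on the two summands are, in some order,
\[
1+\alpha\beta+(\alpha\beta)^{-1},\qquad 1+\alpha/\beta+\beta/\alpha.
\]
They are the roots of a rational quadratic polynomial which splits over $\Q_\ell$ for all $\ell\ne p$. So they are rational, and lie in $\Z[1/p]\cap[-1,3]$. Now take $\ell=p$. All slopes of $D_{cris}(B_p)$ vanish, so at least three of $1,1,(\alpha\beta)^{\pm1},(\alpha/\beta)^{\pm1}$ are $p$-adic units. Thus one of the two traces is an integer.

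Fix any $\ell$. By Chebotarev's theorem, at each point of the Zariski closure of the image, $\tr A_\ell$ or $\tr B_\ell$ lies in $\{-1,0,1,2,3\}$. The identity component is irreducible, so one of the traces is constant on it. The corresponding summand is unipotent on an open subgroup $G_L$. In view of the weights it is $B_\ell$. Thus $B_\ell|_{G_L}$ is a homomorphism to the additive group. It is unramified above $\ell$, because a Hodge--Tate representation of weight zero has finite inertia image \cite{Sen}. By class field theory it is trivial.

So $B_\ell$ has finite image, and \S\ref{SS:tate} gives $W_\ell\otimes\Qb_\ell=\sigma\otimes\tau$ with $\tau$ Artin. The multiplier of such a tensor product is $\det\sigma\det\tau$. If $\sigma$ were reducible, its constituent of weight $0$ would be a character of finite order, contrary to purity. Finally, complex conjugation has trace $0$ on $R_\ell$, hence $-2$ on $\Lambda^2R_\ell=\Ad\sigma\oplus\Ad\tau$. Its trace on each summand is $3$ or $-1$. So both traces are $-1$, and $\sigma$ and $\tau$ are odd.
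\end{proof}

\section{Modularity}\label{S:mod}

\subsection{}
We use the Fontaine--Mazur conjecture for $\GL_2$, in the form completed by Pan \cite[Theorem 1.0.4]{Pan}. For $\ell\ge5$, an odd, irreducible, finitely ramified representation $G_\Q\to\GL_2(\Qb_\ell)$ which is de Rham with weights $0,w$ is $\rho_f^\vee$ for a newform $f$ of weight $k$.

\begin{proof}[Proof of Theorem \ref{T:four}.1]
Apply Proposition \ref{P:four} with $\ell=5$. Then $\sigma^\vee=\rho_f$. An odd irreducible two-dimensional Artin representation comes from a newform of weight one \cite[Corollary 10.2]{KW}, and an odd reducible one from an Eisenstein series. So $\tau^\vee=\rho_g$. By the proposition every $\rho_\ell$ is semisimple, and comparing traces gives $\rho_\ell^\vee\cong\rho_f\otimes\rho_g$ for all $\ell$. This product corresponds to an isobaric automorphic representation of $\GL_4(\mathbb A_\Q)$ by \cite{Ram}.
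\end{proof}

\subsection{}
We return to general $k$ and $d$. For a number field $K$ put $\Sigma_K=\mathrm{Hom}(K,\Qb)$. We say that an algebraic Hecke character $\psi$ of $K$ has \emph{type} $\Phi\subset\Sigma_K$ if $\psi((x))=\prod_{\phi\in\Phi}\phi(x)^w$ for $x$ congruent to $1$ modulo the conductor.

\begin{theorem}\label{T:pieces}
Assume {\rm(Q)}. Then the family $(W_\ell^{ss}\otimes\Qb_\ell)_\ell$ is a direct sum of families of two kinds:
\begin{itemize}
\item[(a)] $\rho_f^\vee\otimes\tau$, where $f$ is a newform of weight $k$ without complex multiplication and $\tau$ is an Artin representation of $G_\Q$;
\item[(b)] $\Ind_{G_K}^{G_\Q}(\psi\otimes\tau)$, where $\tau$ is an Artin representation of $G_K$, and $\psi$ has a type $\Phi$ whose translates $s\Phi$, $s\in G_\Q$, separate the points of $\Sigma_K$.
\end{itemize}
\end{theorem}

\begin{proof}
Representations of both kinds lie in compatible systems, so it suffices to treat one $\ell$. Take $\ell>\max(7,2w+2,M)$ as in Proposition \ref{P:shape}.

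Let $\sigma$ be one of the $\sigma_i$. We must show that it is odd. The representation $\Ad\sigma$ is orthogonal. It is a subquotient of $W_\ell\otimes W_\ell^\vee$, so it is crystalline, with the distinct weights $-w,0,w$. These are in the Fontaine--Laffaille range, so it is potentially diagonalizable. Its reduction is irreducible on $G_{\Q(\zeta_\ell)}$, where the image contains $\mathrm{PSL}_2(\F_\ell)$. By \cite[Theorem C]{BLGGT}, these properties imply that it becomes automorphic over a totally real field. For an irreducible representation of odd dimension attached to a regular algebraic self-dual cuspidal representation, complex conjugation has trace $\pm1$ \cite{Tay}. Hence $\sigma$ is odd, and $\sigma=\rho_f^\vee$. Its image shows that $f$ has no complex multiplication.

Next take an irreducible summand of $W_0$. Choose an eigenspace of $\g$ in it, with stabilizer $G_K$. The summand is induced from this eigenspace, on which $G_K$ has finite projective image. By \S\ref{SS:tate} the eigenspace is $\psi\otimes\tau$, with $\psi$ a character whose Hodge--Tate weights lie in $\{0,w\}$. So $\psi$ comes from an algebraic Hecke character \cite{SerA}, of some type $\Phi$.

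Suppose that two points of $\Sigma_K=G_\Q/G_K$ are not separated. We may take them to be $G_K$ and $\gamma G_K$. Then the inverse image of $\Phi$ in $G_\Q$ is stable under right multiplication by $\gamma$. Over the Galois closure of $K$, the character $\psi$ and its conjugate by $\gamma$ thus have the same infinity type. They agree on an open subgroup, so $\gamma$ preserves the eigenspace. Hence $\gamma\in G_K$.
\end{proof}

Condition (Q) alone does not bound the degree of $K$. For that we need the congruences themselves.

\section{Atkin--Swinnerton-Dyer congruences}\label{S:asd}

\subsection{From congruences to eigenvalues}
Throughout this section $p$ is sufficiently large. Let $V_p^0\subset V_p$ be the part on which $U$ has slope $w$, that is, the unit root part for $F$. By \eqref{eq:wa} it meets $S_p$ trivially, and it is a weakly admissible subobject.

\begin{lemma}\label{L:kernel}
If $h\in S_p$ satisfies the ASD congruences relative to $P$, then $P(U)h\in V_p^0$.
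\end{lemma}

\begin{proof}
The curve $X(\G)$ is smooth over $\Z_p$, \'etale over the moduli stack away from the cusps, and tamely ramified at the cusps. Let $M_j^\dagger$ be the space of weight $j$ forms overconvergent along its ordinary locus, cusps included. The Frobenius lift given by the canonical subgroup lifts uniquely to $X(\G)$, and at $\infty$ it is $q\mapsto q^p$.

We recall the description of rigid cohomology in \cite[\S\S4--5]{Col}, which depends only on this lift and on the Kodaira--Spencer isomorphism. With $\theta=q\,d/dq$, the logarithmic cohomology of the ordinary locus is the finite-dimensional space $\mathcal H=M_k^\dagger/\theta^wM_{2-k}^\dagger$. Restriction embeds $V_p$ in $\mathcal H$, sending $h\in S_p$ to its class. Frobenius acts by $h(q)\mapsto p^wh(q^p)$. Consequently $U$ is induced by the completely continuous operator $\sum a(n)q^n\mapsto\sum a(np)q^n$.

Overconvergent forms have bounded coefficients. Call $\sum a(n)q^n$ \emph{negligible} if $|a(n)|_p\le C|n|_p^w$ for some $C$ and all $n\ge0$. The negligible forms make up a $U$-stable space containing $\theta^wM_{2-k}^\dagger$. So the classes in $V_p$ with negligible representatives form a $U$-stable subspace $V'$. Replacing $n$ by $np$ in \eqref{eq:asd} shows that $P(U)h\in V'$.

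It remains to prove $V'\subset V_p^0$. Let $\lambda$ be an eigenvalue of $U$ on $V'$. By the Riesz decomposition, an eigenvector is represented by a nonzero form killed by a power of $U-\lambda$. Applying a suitable power of $U-\lambda$, we get a nonzero negligible form $\sum b(n)q^n$ with $b(np)=\lambda b(n)$. Some $b(n)$ is nonzero, since the ordinary locus is connected. Then $|\lambda|_p^i\,|b(n)|_p\le Cp^{-iw}$ for all $i$. So $\lambda$ has slope $w$.
\end{proof}

\begin{lemma}\label{L:roots}
Let $h_1,\dots,h_d$ be an ASD basis at $p$, with polynomials $P_i$. Then every root of $H_p$ of slope less than $w$ is a root of some $P_i$. Consequently the hypothesis of Theorem \ref{T:main}.1 implies {\rm(Q)}.
\end{lemma}

\begin{proof}
Let $N$ be the smallest $U$-stable subspace containing $S_p$. By \eqref{eq:wa}, $F$ has slope $0$ on $V_p/N$. So a root $\lambda$ of slope less than $w$ has a $U$-eigenvector in $N$. By Lemma \ref{L:kernel}, $\prod_iP_i(U)$ maps $N$ into $V_p^0$. Hence $\prod_iP_i(\lambda)=0$.

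For any root $\alpha$ of $H_p$, this applies to $\alpha$ or to $p^w/\alpha$. If $p^w/\alpha$ is a root of $X^2-AX+\mu p^w$, then $\alpha$ is a root of $X^2-\mu^{-1}AX+\mu^{-1}p^w$. So (Q) holds for the Galois closure of $E$.
\end{proof}

\subsection{The summands with complex multiplication}\label{SS:cm}

\begin{prop}\label{P:cm}
Under the hypothesis of Theorem \ref{T:main}.1, every field $K$ in Theorem \ref{T:pieces}(b) is imaginary quadratic.
\end{prop}

\begin{proof}
The $H_p$ are rational, so with each type $\Phi$ all its translates occur. By purity, each translate contains exactly one of $\phi$ and $\bar\phi$, for every $\phi\in\Sigma_K$. Since the translates separate points, this property characterizes $\bar\phi$. So $K$ is totally imaginary, and $G_\Q$ permutes the pairs $\{\phi,\bar\phi\}$.

Suppose that some $K$ has degree greater than two. Choose $\gamma\in G_\Q$ acting with prime order $s$ on the set of all pairs, for all the fields $K$ together. If $s$ is odd, replace $\gamma$ by $\gamma^2$; its cycles on each $\Sigma_K$ then have odd length. If $s=2$, each cycle has length at most two or has the form $(\phi,\phi',\bar\phi,\bar\phi')$.

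Multiply $\gamma$ by an element mapping into the group $\SL_2(\Z_\ell)^r$ of Proposition \ref{P:shape}. This does not change its action on the $\Sigma_K$. In this way we can arrange that no eigenvalue on a summand (a) is a root of unity times an eigenvalue on a summand (b). These conditions are open. By Chebotarev's theorem we can find a large prime $p$, having an ASD basis $h_1,\dots,h_d$, whose Frobenius has the properties just described.

Put $\overline V=V_p/V_p^0$. It contains $S_p$, and $P_i(U)h_i=0$ in $\overline V$ by Lemma \ref{L:kernel}. Split $\overline V=\overline V_a\oplus\overline V_b$ according to the kind of summand from which the eigenvalues come. Both sets of eigenvalues are stable under $\lambda\mapsto p^w/\lambda$. The product of the roots of $P_i$ is $p^w$ up to a root of unity, so each $h_i$ lies in $\overline V_a$ or in $\overline V_b$.

By Theorem \ref{T:pieces}, $\overline V$ has a filtration by weakly admissible subobjects whose graded pieces of kind (b) are as follows. Each belongs to a character $\psi$ of type $\Phi$ and a place $v\mid p$ of $K$, that is, a cycle $Z\subset\Sigma_K$ of Frobenius. It is a sum of lines $e_\phi$, $\phi\in Z$, which $U$ permutes cyclically. Its Hodge subspace is the sum of the $e_\phi$ with $\phi\in\Phi$. The operator $F^{|Z|}$ acts as $\psi(v)$ times a root of unity, and $F$ has slope $w|Z\cap\Phi|/|Z|$. Every pair $(Z,\Phi)$ with $Z\cap\Phi\ne\emptyset$ occurs.

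Call $Z$ \emph{supersingular} if the eigenvalues on such a piece are roots of unity times $p^{w/2}$. In that case every translate of $\Phi$ contains exactly half of $Z$. By our choice of $p$, it follows that $Z$ is $(\phi,\bar\phi)$ or $(\phi,\phi',\bar\phi,\bar\phi')$.

Let $h_i\in\overline V_b$. In the first step of the filtration containing it, $h_i$ has a nonzero image $x$ in the Hodge subspace of one of these pieces, and $P_i(U)x=0$. There are two cases.

(i) $x$ is an eigenvector of $U$. By \eqref{eq:wa} its eigenvalue is a unit, so the roots of $P_i$ have slopes $0$ and $w$. Slope $w$ does not occur in $\overline V$, so $h_i$ itself is an eigenvector.

(ii) $x$ is not an eigenvector. Then both roots of $P_i$ are eigenvalues on the piece. Their ratio is a root of unity, so $Z$ is supersingular. If $|Z|=4$, the Hodge subspace is the sum of two consecutive lines. Thus $x=(a+bU)e$ for a cyclic vector $e$ of a four-dimensional space, and no quadratic polynomial kills $x$. Hence $Z=(\phi,\bar\phi)$, and $P_i=X^2+\mu p^w$.

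In both cases $h_i$ is an eigenvector of $U^2$. So $U^2$ preserves $S_p\cap\overline V_b$, and therefore the Hodge subspace of every graded piece of kind (b).

Now take a cycle $Z$ which is not contained in a single pair, and a translate $\Phi$ containing some but not all of its points. The eigenvalues on the corresponding piece have slope strictly between $0$ and $w$. By Lemma \ref{L:roots} they are roots of polynomials $P_i$, necessarily as in (ii). So $Z$ is supersingular, and $Z=(\phi,\phi',\bar\phi,\bar\phi')$. But then $U^2$ exchanges $e_\phi$ and $e_{\bar\phi}$, exactly one of which lies in the Hodge subspace. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}.1]
By Lemma \ref{L:roots}, Theorem \ref{T:pieces} applies. By Proposition \ref{P:cm}, in each summand (b) the representation $\Ind_{G_K}^{G_\Q}\psi$ is $\rho_f^\vee$ for a newform $f$ of weight $k$ with complex multiplication. Let $L$ be a Galois number field containing all the $K$ and trivializing all the $\tau$. On $G_L$, each summand becomes a multiple of some $\rho_f^\vee$. This proves \eqref{eq:mod}.

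Since $h_i\notin V_p^0$, Lemma \ref{L:kernel} shows that $P_i$ shares a root with $H_p$. By \eqref{eq:mod}, this root agrees up to a root of unity with a root of the Hecke polynomial of some $f_j$. Comparing constant terms gives the same for the other root.
\end{proof}

\subsection{From newforms to congruences}\label{SS:conv}
Let $f$ be a newform of weight $k$ and $\tau$ an Artin representation, with $p$ prime to the level and the conductor. On $G_{\Q_p}$, the representation $(\rho_f\otimes\tau)^\vee$ is a sum of unramified twists of $\rho_f^\vee$. So its crystalline module is a sum of planes, each with a one-dimensional Hodge subspace. There is one plane for each eigenvalue $\xi$ of the arithmetic Frobenius in $\tau$. By \cite{Sch90}, the characteristic polynomial of $F$ on it is
\[
P_\xi=X^2-\xi c_p(f)X+\xi^2\chi_f(p)p^w .
\]
That of $U$ is then $P_\zeta$, with $\zeta=(\xi\chi_f(p))^{-1}$. Thus the Hodge subspace is spanned by vectors each killed by some $P_\zeta(U)$. This property passes to direct sums and, by projection, to direct summands.

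\begin{proof}[Proof of Theorems \ref{T:main}.2 and \ref{T:four}.2]
If \eqref{eq:mod} holds and $\rho_p$ is semisimple, then $\rho_p^\vee$ is a direct summand of $\bigoplus_j\rho_{f_j}\otimes\Ind_{G_L}^{G_\Q}1$. So $S_p$ has a basis of vectors killed by polynomials $P_\zeta(U)$, whose coefficients lie in a number field independent of $p$. Scale these vectors to be integral and apply \S\ref{SS:crys}.

In Theorem \ref{T:four} take $\tau=\rho_g$. Proposition \ref{P:four} gives $\chi_f(p)\zeta_+\zeta_-=1$, so $\xi=\zeta_\mp$ yields $\zeta=\zeta_\pm$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{C:two}
For $k=2$, the hypothesis of Theorem \ref{T:main}.1 holds if and only if the Jacobian of $X(\G)$ is isogenous over $\Qb$ to a factor of a power of some $J_1(N)$.
\end{cor}

\begin{proof}
One direction follows from \eqref{eq:mod} and Faltings' isogeny theorem. For the other, $\rho_p^\vee$ is a direct summand of a sum of representations $\rho_f\otimes\Ind_{G_L}^{G_\Q}1$, and \S\ref{SS:conv} applies.
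\end{proof}

\begin{cor}\label{C:odd}
Let $k$ be odd, and assume the hypothesis of Theorem \ref{T:main}.1. The number of $f_j$ without complex multiplication is even. If this number is $d$, then $D(\G)$ is a square. In particular Theorem \ref{T:four}.3 holds.
\end{cor}

\begin{proof}
The semisimplification of an orthogonal representation is again orthogonal, with the same multiplier. In the notation of Proposition \ref{P:shape}, invariance under $\SL_2(\Z_\ell)^r$ makes $W_0,\dots,W_r$ mutually perpendicular. On $W_i=\Q_\ell^2\otimes Z_i$ the form is the product of two alternating forms. So $\dim Z_i$ is even, which is the first claim. Also $G_\Q$ acts on $W_i$ through $\GL_2\otimes\mathrm{GSp}(Z_i)$, so $\det W_i=\nu^{\dim Z_i}$. If $W_0=0$, then $d$ is even and the character $\eta$ of Proposition \ref{P:det} is trivial.
\end{proof}

\section{An example and tables}\label{S:tab}

\subsection{}
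The family over $\G_0(8)\cap\G_1(4)$ used in \cite{HLV} can be written
\[
y^2=x\big(x^2+(4-2t^2)x+t^4\big).
\]
We take its quadratic twist that is split at the cusp $t=1$; this affects the traces below only by a sign. The cusps $t=0,\infty,1,-1$ are regular, of widths $8,2,1,1$. Table \ref{Tab:1} lists two cubic covers. Both are defined over $\Q$, with good reduction outside $6$ and $\dim S_3=2$. The first is the group of \cite{HLV}, to which Theorem \ref{T:four}.1--2 applies. Call the second $\G'$.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
cover & cusp widths & $D$\\
\hline
$t=2r^3-1$ & $8,8,8,6,3,1,1,1$ & $96^2$\\
\hline
$t=3r^2-2r^3$ & $16,8,6,2,1,1,1,1$ & $6\cdot16^2$\\
\hline
\end{tabular}
\caption{Two subgroups of index $3$ in $\G_0(8)\cap\G_1(4)$.}\label{Tab:1}
\end{table}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$r$ & $0$&$1$&$2$&$3$&$4$&$5$&$6$&$\infty$\\
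\hline
$t$ & $0$&$1$&$3$&$1$&$4$&$0$&$5$&$\infty$\\
\hline
trace & $1$&$-1$&$0$&$-1$&$0$&$1$&$0$&$1$\\
\hline
\end{tabular}
\caption{Traces of Frobenius on the fibres for $\G'$ over $\F_7$, before twisting.}\label{Tab:2}
\end{table}

\subsection{}
By Table \ref{Tab:2} and the trace formula, $\Frob_7$ has trace $\pm1$ for $\G'$. By Proposition \ref{P:det}, $\eta(7)=\left(\frac67\right)=-1$. Hence
\[
H_7=(X^2-49)(X^2\pm X+49).
\]
The second factor splits over $\Q(\sqrt{-195})$. Its roots have slopes $0$ and $2$, so no positive power of either is rational.

Suppose that the hypothesis of Theorem \ref{T:main}.1 held for $\G'$. By Theorem \ref{T:four}.3, every summand in Theorem \ref{T:pieces} would be induced from an imaginary quadratic field. These fields would be unramified outside $6$, as $\rho_2$ is, and each root of $H_7$ would have a positive power in one of them. But $\Q(\sqrt{-195})$ is ramified at $5$. So no number field contains the constants of ASD bases for $S_3(\G')$ at a set of primes of density one.

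\begin{thebibliography}{BLGGT}

\bibitem[ALL]{ALL} A. O. L. Atkin, W.-C. W. Li and L. Long, \emph{On Atkin and Swinnerton-Dyer congruence relations (2)}, Math. Ann. 340 (2008).

\bibitem[ALLL]{ALLL} A. O. L. Atkin, W.-C. W. Li, T. Liu and L. Long, \emph{Galois representations with quaternion multiplication associated to noncongruence modular forms}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[ASD]{ASD} A. O. L. Atkin and H. P. F. Swinnerton-Dyer, \emph{Modular forms on noncongruence subgroups}, Proc. Sympos. Pure Math. 19 (1971).

\bibitem[BLGGT]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem[Cal]{Cal} F. Calegari, \emph{Even Galois representations and the Fontaine--Mazur conjecture}, Invent. Math. 185 (2011).

\bibitem[Col]{Col} R. Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. 124 (1996).

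\bibitem[HLV]{HLV} J. W. Hoffman, L. Long and H. Verrill, \emph{On $\ell$-adic representations for a space of noncongruence cuspforms}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem[Kat]{Katz} N. Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, in: Automorphic forms, representation theory and arithmetic, Tata Institute, 1981.

\bibitem[KS]{KS} M. Kazalicki and A. J. Scholl, \emph{Modular forms, de Rham cohomology and congruences}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[KW]{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I)}, Invent. Math. 178 (2009).

\bibitem[Kib]{Kib} J. Kibelbek, \emph{On Atkin and Swinnerton-Dyer congruences for noncongruence modular forms}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[Lar]{Lar} M. Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995).

\bibitem[LLL]{LLL} W.-C. W. Li, T. Liu and L. Long, \emph{Potentially $\GL_2$-type Galois representations associated to noncongruence modular forms}, arXiv:1609.06414.

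\bibitem[LL]{LL} W.-C. W. Li and L. Long, \emph{Atkin and Swinnerton-Dyer congruences and noncongruence modular forms}, arXiv:1303.6228.

\bibitem[LLY]{LLY} W.-C. W. Li, L. Long and Z. Yang, \emph{On Atkin--Swinnerton-Dyer congruence relations}, J. Number Theory 113 (2005).

\bibitem[LY]{LY} T. Liu and J.-K. Yu, \emph{On automorphy of certain Galois representations of $\mathrm{GO}_4$-type}, J. Number Theory 161 (2016).

\bibitem[Lon]{Long} L. Long, \emph{On Atkin and Swinnerton-Dyer congruence relations (3)}, J. Number Theory 128 (2008).

\bibitem[Mil62]{Mil62} J. Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. 76 (1962).

\bibitem[Mil66]{Mil66} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966).

\bibitem[Pan]{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).

\bibitem[Pat]{Pat} S. Patrikis, \emph{Variations on a theorem of Tate}, Mem. Amer. Math. Soc. 258 (2019).

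\bibitem[Ram]{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. 152 (2000).

\bibitem[Sai]{Sai} T. Saito, \emph{The second Stiefel--Whitney classes of $\ell$-adic representations of cohomology}, J. reine angew. Math. 681 (2013).

\bibitem[Sch85]{Sch85} A. J. Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. 79 (1985).

\bibitem[Sch90]{Sch90} A. J. Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990).

\bibitem[Sen]{Sen} S. Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. 97 (1973).

\bibitem[Ser68]{SerA} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Ser77]{SerW} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields, Academic Press, 1977.

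\bibitem[Shi]{Shi} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972).

\bibitem[Tay]{Tay} R. Taylor, \emph{The image of complex conjugation in $l$-adic representations associated to automorphic forms}, Algebra Number Theory 6 (2012).

\end{thebibliography}

\end{document}
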